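\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\cF}{\mathcal F}
\newcommand{\cE}{\mathcal E}
\newcommand{\cP}{\mathcal P}
\newcommand{\one}{\mathbf 1}
\numberwithin{equation}{section}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[teo]{Remark}
\newtheorem{exm}{Example}

\begin{document}

\title[A formula for the weak critical value]
{A formula for the weak critical value of branching random walks on weighted graphs
and a survival criterion for infinite-type branching processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the continuous-time branching random walk on an arbitrary weighted graph.
Its strong critical value is the reciprocal of a geometrical parameter, but no general
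expression of this kind was known for the weak critical value. We prove that the weak
critical value is the reciprocal of the lower limit of the Perron roots of the matrices
obtained by restricting the rates to a finite set and redirecting the outgoing edges to
the starting site. Two dual variational formulas for the probability of global survival
decide the critical behavior. We obtain a threshold and a necessary and sufficient
condition for survival also for every branching process with countably many types, with
no moment assumption. On unimodular random graphs and on Galton--Watson trees the weak
critical value is the reciprocal of the growth rate of the number of paths and the
critical process dies out. Both statements can fail on trees of bounded degree.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $X$ be an at most countable set of sites, $K=(k_{xy})_{x,y\in X}$ a nonnegative
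matrix with finite row sums and $\lambda>0$. In the branching random walk (BRW) on
$(X,K)$ every particle dies at rate $1$, and a particle at $x$ sends children to $y$ at
rate $\lambda k_{xy}$ as long as it lives. Different particles act independently. When
$K$ is the adjacency matrix of a graph, this is the edge-breeding BRW on that graph.

Starting from one particle at $x$, the process may exhibit
\begin{enumerate}[$(i)$]
\item \emph{weak} (or global) \emph{survival}: infinitely many particles are born;
\item \emph{strong} (or local) \emph{survival}: infinitely many particles are born at $x$.
\end{enumerate}
The critical values $\lambda_w(x)\le\lambda_s(x)$ are the infima of the $\lambda$ for
which these events have positive probability. The second one is well understood:
$\lambda_s(x)=1/M_s(x)$, where $M_s(x)$ is the growth rate of the weight of the closed
paths at $x$, and there is local extinction at $\lambda_s(x)$ (see \cite{PS,BZ1,BZ2}).

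Bertacchi and Zucca \cite[Theorem 4.2]{BZ2} proved that $\lambda_w(x)$ is the infimum of
the $\lambda$ such that $\lambda Ku\ge u$ has a bounded nonnegative solution with
$u(x)>0$. They deduced that $\lambda_w(x)\ge1/M_w^-(x)$, where $M_w^-(x)$ is the lower
growth rate of the weight of all paths from $x$, and asked whether equality always
holds. They also showed that the critical process may survive or die out. Bertacchi,
Coletti and Zucca \cite{BCZ} proved equality under uniformity conditions, found an
example with strict inequality, and left open the problem of finding an explicit
expression for $\lambda_w(x)$ similar to the one for $\lambda_s(x)$ (see also
\cite{BZ3}). More recently Maillard and Tough \cite{MT} obtained the criterion by linear
inequalities for branching Markov chains with bounded offspring on general spaces. Their
criterion does not decide the critical case.

Our main result (Theorem~\ref{th:main}) gives an expression which holds on every
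weighted graph. For a finite set $F\ni x$, let $K_F^x$ be the matrix on $F$ obtained by
redirecting to $x$ all the edges which leave $F$, and let $\rho$ denote the Perron root.
Then
\[
\frac1{\lambda_w(x)}=\liminf_{F}\rho(K_F^x),
\]
as $F$ grows through the finite sets connected to $x$. This is the counterpart of the
identity $1/\lambda_s=\lim_F\rho(K_F)$ for the plain restrictions $K_F$ of an
irreducible matrix. It says that the formula proposed in \cite{BZ2} becomes true after
an exchange of two limits (see \eqref{eq:exchange}). Example~\ref{exm:1} shows that
simpler data do not suffice: $\lambda_w(x)$ is determined neither by the expected
numbers of particles at all sites and generations starting from $x$, nor by the expected
sizes of all generations starting from all sites.

As for the critical behavior, Theorem~\ref{th:prob} expresses the probability of global
survival, for every $\lambda$, both as a maximum and as an infimum of quantities given
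by explicit series. This yields a second formula for $\lambda_w(x)$ and a necessary and
sufficient condition for critical survival (Corollary~\ref{cor:crit}).

We then allow arbitrary offspring laws, that is, we consider infinite-type branching
processes (IBPs). Here the mean matrix does not decide survival \cite{Z}, and
necessary and sufficient conditions were obtained for special classes, such as regular
processes in varying environment \cite{Ke} and lower Hessenberg processes \cite{BH}.
With no assumption on the offspring laws, we give a threshold in terms of Perron roots
(Theorem~\ref{th:ibpmain}) and a criterion which also covers the boundary case
(Theorem~\ref{th:energy}).

Finally, on every unimodular random graph with symmetric rates we prove that
$\lambda_w=1/M_w^-$ and that the critical process dies out (Theorem~\ref{th:unimod}).
The same holds on Galton--Watson trees (Corollary~\ref{cor:GW}), for which only bounds
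on $\lambda_w$ were available (see \cite{PS,BCZ}). For deterministic trees of bounded
degree both conclusions can fail (Examples~\ref{exm:2} and~\ref{exm:3}).

The underlying ideas come from the work of Lyons \cite{L1,L2}, who described percolation
on trees through cutsets, flows and conductances. We apply them to the tree of the paths
of $(X,K)$, where the optimal cuts and flows turn out to depend only on the current
site. Our finite-volume condition resembles the one of Duminil-Copin and Tassion
\cite{DCT} for percolation. Truncations with redirected types were introduced for IBPs
by Braunsteins, Decrouez and Hautphenne \cite{BDH}, who used a fixed exhaustion and,
under additional hypotheses, obtained sufficient conditions for extinction and for
survival. For an exact formula it is essential to let $F$ vary freely
(Example~\ref{exm:1}).

Section~\ref{sec:def} contains the definitions and two lemmas. In Section~\ref{sec:ibp}
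we prove the survival criterion for IBPs and recall their relation with BRWs.
Section~\ref{sec:critical} deals with the critical value, the critical behavior and
random graphs. The examples are in Section~\ref{sec:examples}.

\section{Basic definitions and preliminaries}\label{sec:def}

\subsection{Weighted graphs}

A \emph{weighted graph} is a pair $(X,K)$ as above. Unlike in \cite{BZ2}, the row sums
need not be bounded. The edges are the pairs $(x,y)$ with $k_{xy}>0$. We write $x\to y$
if there is a path, possibly of length $0$, from $x$ to $y$, and $K$ is
\emph{irreducible} if this holds for all $x,y$. We use the conventions $1/0=\infty$,
$1/\infty=0$, $0\cdot\infty=0$ and $\inf\emptyset=\infty$. Products, quotients and
inequalities of functions are pointwise.

Let $Ku(x):=\sum_yk_{xy}u(y)$, let $k^n_{xy}$ be the entries of $K^n$ and let
$T_x^n:=K^n\one(x)$. The parameters of \cite{BZ2} are
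\[
M_s(x):=\limsup_n(k^n_{xx})^{1/n},\quad
M_w(x):=\limsup_n(T^n_x)^{1/n},\quad
M_w^-(x):=\liminf_n(T^n_x)^{1/n}.
\]
For another nonnegative matrix $A$ we write $T^n_x(A)$, $M_w(x;A)$ and so on.

Let $\cF_x$ be the family of the finite sets $F\ni x$ all of whose vertices can be
reached from $x$ by a path in $F$. It is closed under finite unions and it covers
$\{y:x\to y\}$. For $F\in\cF_x$ let $K_F$ be the restriction of $K$ to $F\times F$, and
put
\[
b_F(y):=\sum_{z\notin F}k_{yz},\qquad
K_F^x:=\big(k_{yz}+b_F(y)\delta_{xz}\big)_{y,z\in F}.
\]
Our new geometrical parameter is
\begin{equation}\label{eq:Mstar}
M_w^*(x):=\liminf_{F\in\cF_x}\rho(K_F^x)
=\sup_{F_0\in\cF_x}\ \inf_{F\in\cF_x,\,F\supseteq F_0}\rho(K_F^x).
\end{equation}
Since every vertex of $F$ is reachable from $x$, we have
$\rho(K_F^x)=\lim_nT^n_x(K_F^x)^{1/n}$. If the rows of $K$ have finite support, then
$T^n_x(K_F^x)=T^n_x$ for all large $F$, so that
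\begin{equation}\label{eq:exchange}
M_w^*(x)=\liminf_F\lim_nT^n_x(K_F^x)^{1/n},\qquad
M_w^-(x)=\liminf_n\lim_FT^n_x(K_F^x)^{1/n}.
\end{equation}

We shall also use the standard fact that the adjacency matrix of a tree with degrees at
most $d+1$ has norm at most $2\sqrt d$ on $l^2$. For such a tree
\begin{equation}\label{eq:tree}
\rho(K_F)\le2\sqrt d,\qquad k^n_{xy}\le(2\sqrt d)^n.
\end{equation}

\subsection{Generating functions}

Let $\Phi(x,x|\lambda)$ be the generating function of the weights of the paths from $x$
stopped at their first return to $x$. Recall from \cite[Section 2.2]{BZ2} that
\begin{equation}\label{eq:return}
1/M_s(x)=\max\{\lambda\ge0:\Phi(x,x|\lambda)\le1\}.
\end{equation}
For $F\in\cF_x$, the analogous series for the paths stopped at their first exit from $F$
is
\[
\Phi(x,F^c|\lambda):=\sum_{n\ge1}\lambda^nK_F^{n-1}b_F(x).
\]

\begin{lem}\label{lem:det}
We have $\lambda\rho(K_F^x)<1$ if and only if $\lambda\rho(K_F)<1$ and
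$\Phi(x,F^c|\lambda)<1$.
\end{lem}

\begin{proof}
Since $\rho(K_F)\le\rho(K_F^x)$, we may assume that $\lambda\rho(K_F)<1$. The matrix
$K_F^x-K_F$ has $b_F$ as its column $x$ and vanishes elsewhere. Hence, for
$s\in[0,\lambda]$,
\[
\det(I-sK_F^x)=\det(I-sK_F)\,\big(1-\Phi(x,F^c|s)\big).
\]
By the Perron--Frobenius theorem, $\lambda\rho(K_F^x)<1$ if and only if the left-hand
side has no zero in $[0,\lambda]$. On this interval $\det(I-sK_F)\ne0$, while
$\Phi(x,F^c|s)$ is continuous, nondecreasing and equal to $0$ at $s=0$.
\end{proof}

\subsection{Fixed points and finite approximations}

We give $[0,1]^X$ the product topology. If $W:[0,1]^X\to[0,1]^X$ is continuous and
nondecreasing, the iterates of $W$ on $\one$ decrease to its largest fixed point, and
this fixed point dominates every $u$ with $u\le W(u)$ (see \cite[Section 2.3]{BZ2}).

\begin{lem}\label{lem:approx}
Let $W$ be continuous and nondecreasing, with largest fixed point $w$. There are
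$u_j\in(0,1]^X$ such that $W(u_j)\le u_j$, each set $\{u_j<1\}$ is finite, and
$u_j\to w$ pointwise.
\end{lem}

\begin{proof}
Take finite sets $X_j\uparrow X$. Let $W_j(u):=\max(1/j,W(u))$ on $X_j$ and $W_j(u):=1$
elsewhere, and let $u_j$ be the largest fixed point of $W_j$. Since
$W\le W_{j+1}\le W_j$, we have $w\le u_{j+1}\le u_j$ and $W(u_j)\le u_j$. By continuity
$\lim_ju_j$ is a fixed point of $W$, hence it equals $w$.
\end{proof}

\section{Infinite-type branching processes}\label{sec:ibp}

Let $\Psi$ be the countable set of the finitely supported functions $f:X\to\N$. We call
them \emph{litters}, and $f(z)$ is the number of members of type $z$. In an IBP each
particle of type $y$ is replaced, independently of the others, by a litter with law
$\mu_y$. We write $\E_y$ for the expectation with respect to $\mu_y$. The probability
$v(x)$ of survival starting from one particle of type $x$ defines the largest fixed
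point $v$ of the continuous nondecreasing map
\[
H(u|y):=1-\E_y\Big[\prod_z(1-u(z))^{f(z)}\Big]
\]
(see \cite[Section 3]{BZ2}).

A \emph{system of weights} at $x$ consists of a set $Y\ni x$ and of numbers
$a_y(f,z)\ge0$, for $y,z\in Y$ and $f\in\Psi$, such that
$A_y(f):=\sum_{z\in Y}f(z)a_y(f,z)$ satisfies $\E_y[A_y]=1$ for all $y\in Y$. Define a
matrix $Q$ and a function $\sigma^2$ on $Y$, and the \emph{energy} of the system, by
\[
q_{yz}:=\E_y\big[f(z)a_y(f,z)^2\big],\qquad
\sigma^2(y):=\E_y\big[(A_y-1)^2\big],\qquad
\cE(a):=1+\sum_{n\ge0}Q^n\sigma^2(x).
\]
Let $\cE(x)$ be the infimum of the energy over all systems at $x$. Let $\cE_0(x)$ be the
infimum over the systems whose weights do not depend on $f$; it depends only on the
first two moments of the laws $\mu_y$. Finally, for $u\in[0,1]^X$, let $m_j(u|y)$ be the
$j$-th factorial moment of the number of children of a particle of type $y$ which remain
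when each child of type $z$ is kept independently with probability $u(z)$.

\begin{teo}\label{th:energy}
\begin{enumerate}[(a)]
\item For every IBP, $1/\cE(x)\le v(x)\le2/\cE(x)$. In particular survival has positive
probability if and only if there is a system of weights of finite energy.
\item Suppose that $m_2(\one|y)<\infty$ for all $y$ and that, for some $C\ge0$,
\begin{equation}\label{eq:regular}
m_3(u|y)\le C\,m_2(u|y)\big(1+m_1(u|y)\big)\qquad\text{for all }u\in[0,1]^X,\ y\in X.
\end{equation}
Then $1/\cE_0(x)\le v(x)\le(2+2C)/\cE_0(x)$.
\end{enumerate}
\end{teo}

\begin{proof}
Take a system of finite energy. Give mass $1$ to the initial particle. A child of type
$z$, in the litter $f$ of a mother of type $y$, receives the mass of the mother times
$a_y(f,z)$; particles with type outside $Y$ and their descendants have mass $0$. Let
$Z_n$ be the total mass of generation $n$. Given the past, $Z_{n+1}-Z_n$ is a sum of
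independent centered terms, and a particle of type $y$ and mass $m$ contributes the
variance $m^2\sigma^2(y)$. The expected sum of the squared masses of type $y$ in
generation $n$ is $q^n_{xy}$. Thus $\E Z_n=1$ and
$\E Z_n^2=1+\sum_{j<n}Q^j\sigma^2(x)\le\cE(a)$. By the Cauchy--Schwarz inequality
$\mathbb P(Z_n>0)\ge1/\cE(a)$ for all $n$, which gives both lower bounds. For the upper
bounds we assume $v(x)>0$ and take $Y:=\{v>0\}$.

(a) Put $c(z):=-\frac12\log(1-v(z))\in[0,\infty]$, and $r:=1/c$ on $Y$. For a litter $f$
let $c(f):=\sum_zf(z)c(z)$ and $s(f):=c(f)/(1+c(f))$, with $\infty/(1+\infty):=1$. Let
$t(y):=\E_y[s]$. The function $\psi(s):=1-\exp(-2s/(1-s))$, with $\psi(1):=1$, is
increasing and concave on $[0,1]$. The equation $v=H(v)$ and Jensen's inequality give
\[
\psi\Big(\frac{c(y)}{1+c(y)}\Big)=\E_y[\psi(s)]\le\psi(t(y)).
\]
Hence $1/t\le1+r$ on $Y$.

If $0<c(f)<\infty$, let $\pi(f,z):=c(z)/c(f)$. If $c(f)=\infty$, let $\pi(f,\cdot)$ be
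constant on $\{c=\infty\}$ and $0$ elsewhere, normalized by $\sum_zf(z)\pi(f,z)=1$. In
both cases
\[
\sum_{z\in Y}f(z)\pi(f,z)=1,\qquad\sum_{z\in Y}f(z)\pi(f,z)^2r(z)=1/c(f).
\]
Define $a_y(f,z):=s(f)\pi(f,z)/t(y)$, and $a_y(f,z):=0$ if $c(f)=0$. Then $A_y=s/t(y)$
has mean $1$, and
\[
Qr(y)+\sigma^2(y)+1=\frac{\E_y\big[s(f)^2\,(1/c(f)+1);\,c(f)>0\big]}{t(y)^2}
=\frac1{t(y)}\le1+r(y).
\]
Iterating $\sigma^2+Qr\le r$ we get
$\cE(a)\le1+1/c(x)\le1+\coth c(x)=2/v(x)$.

(b) Write $m_j(y):=m_j(v|y)$ and $C':=2+2C$. These are the factorial moments of the
number $N$ of children with infinite progeny, and $\E(N-1)^+=m_1-v$. By the
Cauchy--Schwarz inequality and \eqref{eq:regular},
\[
m_2^2\le\E(N-1)^+\,\E[N^2(N-1)]=(m_1-v)(m_3+2m_2)\le(m_1-v)\,m_2\,(2+C+Cm_1).
\]
Since $v\le\min(1,m_1)$, it follows that $\beta:=m_2/m_1^2\le C'(1/v-1/m_1)$ on $Y$. The
weights $a_y(f,z):=v(z)/m_1(y)$ satisfy $Q(1/v)=1/m_1\le1/v$ and
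$\sigma^2=Q\one-\one+\beta$. All the terms below are therefore finite, and the sums
telescope:
\[
\one+\sum_{j<n}Q^j\sigma^2=Q^n\one+\sum_{j<n}Q^j\beta
\le Q^n\one+C'\big(1/v-Q^n(1/v)\big)\le C'/v.\qedhere
\]
\end{proof}

Part (a) is an analog for IBPs of the capacity estimate of Lyons \cite{L2} (see also
\cite{BPP}), and the function $\psi$ comes from Marchal's sharp form of that estimate
\cite{Ma}. Condition \eqref{eq:regular} holds, for instance, if the size of the litters
is bounded. For processes in varying environment, part (b) is Kersting's criterion
\cite{Ke} under his third moment condition.

\subsection{Branching random walks as infinite-type branching processes}

The generations of the BRW form an IBP whose types are the sites. Its mean matrix is
$\lambda K$ and its map $H$ is
\begin{equation}\label{eq:H}
H^\lambda(u)=\frac{\lambda Ku}{\one+\lambda Ku};
\end{equation}
the computation in \cite[Section 3.1]{BZ2} only needs finite row sums. Thus the
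probability $v^\lambda(x)$ of global survival is the decreasing limit of $v_n(x)$, where
$v_0:=\one$ and $v_{n+1}:=H^\lambda(v_n)$. It is nondecreasing in $\lambda$ and
satisfies $v^\lambda\le\lambda Kv^\lambda$. In particular
$v^\lambda(x)\le\lambda^nT_x^n$ for all $n$. If $x\to y$ and $v^\lambda(y)>0$, then
$v^\lambda(x)>0$.

The next lemma is part of \cite[Theorem 4.2]{BZ2}. We include the proof because our
rates may be unbounded.

\begin{lem}\label{lem:linear}
If $u\ge0$ is bounded, $\lambda Ku\ge u$ and $u(x)>0$, then $\lambda_w(x)\le\lambda$.
\end{lem}

\begin{proof}
We may assume $u\le\one$. For $\lambda'>\lambda$ and $\delta:=1-\lambda/\lambda'$ we
have
$H^{\lambda'}(\delta u)\ge\frac{(\lambda'/\lambda)\delta u}{1+(\lambda'/\lambda)\delta}
=\delta u$. Hence $v^{\lambda'}(x)\ge\delta u(x)>0$.
\end{proof}

\section{The critical value and the critical behavior}\label{sec:critical}

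\subsection{The critical value}

\begin{teo}\label{th:main}
For every weighted graph $(X,K)$ and every $x\in X$ we have $\lambda_w(x)=1/M_w^*(x)$.
\end{teo}

\begin{proof}
We may assume that $x\to y$ for all $y\in X$.

Let $0<\lambda<\lambda_w(x)$. Then $\lambda<\lambda_w(y)$ for all $y$, so by
Lemma~\ref{lem:linear} the only bounded $u\ge0$ with $\lambda Ku\ge u$ is $u=0$. This
has two consequences. First, $\lambda\rho(K_F)<1$ for all $F\in\cF_x$: otherwise a
nonnegative Perron eigenvector of $K_F$, extended by $0$, would be a nonzero solution.
Second, the largest fixed point of $W(u):=\min(\one,\lambda Ku)$ is $0$. Note that $W$
is continuous, by dominated convergence.

Fix $F_0\in\cF_x$ and $\eps\in(0,1)$. Lemma~\ref{lem:approx} gives $u\in(0,1]^X$ such
that $u<\eps$ on $F_0$, the set $\{u<1\}$ is finite, and $\lambda Ku\le u$ on this set.
Let $F$ be the set of the vertices which can be reached from $x$ by a path in $\{u<1\}$.
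Then $F_0\subseteq F\in\cF_x$, and every edge leaving $F$ ends at a vertex where $u=1$.
Therefore
\[
\lambda K_Fu+\lambda b_F\le u\quad\text{on }F,
\]
and by iteration $\Phi(x,F^c|\lambda)\le u(x)<\eps$. By Lemma~\ref{lem:det},
$\lambda\rho(K_F^x)<1$. Since $F_0$ was arbitrary, $M_w^*(x)\le1/\lambda$.

Now let $\lambda>\lambda'>\lambda_w(x)$ and consider the $\lambda'$-BRW, which survives
with probability $p>0$. Choose $N$ with $(\lambda'/\lambda)^N<p/2$. Generations
$0,\dots,N$ contain finitely many particles almost surely, so there is $F_0\in\cF_x$
such that they all live in $F_0$ with probability larger than $1-p/2$. Suppose that
$F\in\cF_x$ contains $F_0$ and $\lambda\rho(K_F^x)<1$. By Lemma~\ref{lem:det},
$\lambda'\rho(K_F)<1$, so the number of particles whose whole ancestral line lies in $F$
has finite mean. Hence, almost surely on survival, some particle outside $F$ has all its
ancestors in $F$. The probability that there is such a particle in a generation $n\le N$
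is less than $p/2$. The expected number of such particles in the later generations is
\[
\sum_{n>N}(\lambda')^nK_F^{n-1}b_F(x)\le(\lambda'/\lambda)^N\Phi(x,F^c|\lambda)<p/2,
\]
again by Lemma~\ref{lem:det}. This contradicts the definition of $p$. Thus
$\rho(K_F^x)\ge1/\lambda$ for all $F\supseteq F_0$, and $M_w^*(x)\ge1/\lambda$.
\end{proof}

\begin{rem}\label{rem:exit}
Let $X$ be infinite and $K$ irreducible. Then every vertex of $F\in\cF_x$ lies on a path
from $x$ stopped at its first exit from $F$, so $\Phi(x,F^c|\lambda)<\infty$ already
implies $\lambda\rho(K_F)<1$. Hence
\[
\lambda_w=\sup\Big\{\lambda\ge0:\liminf_{F\in\cF_x}\Phi(x,F^c|\lambda)<1\Big\},
\]
to be compared with formula \eqref{eq:return} for $\lambda_s$.
\end{rem}

Since Theorem~\ref{th:main} allows unbounded rates, it can be applied to an arbitrary
IBP. To this end we associate to the IBP the weighted graph $(\Psi,\widehat K)$, where
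\[
\widehat k_{fg}:=\sum_yf(y)\mu_y(g).
\]
The sum of row $f$ is the size of the litter $f$, hence it is finite. Let $\delta_x$ be
the litter made of one particle of type $x$, and let $\cF_{\delta_x}$ refer to this
graph. For $F\in\cF_{\delta_x}$ let $X_F$ be the finite set of the types occurring in
the litters of $F$, and put
\[
m^F_{yz}:=\sum_{g\in F}\mu_y(g)g(z)+\mu_y(\Psi\setminus F)\,\delta_{xz},
\qquad y,z\in X_F.
\]
This is the mean matrix of the finite-type process in which every litter not belonging
to $F$ is replaced by a single particle of type $x$.

\begin{teo}\label{th:ibpmain}
Given any IBP, let $R(x):=\liminf_{F\in\cF_{\delta_x}}\rho(m^F)$. If $R(x)>1$ then
$v(x)>0$, and if $R(x)<1$ then $v(x)=0$.
\end{teo}

\begin{proof}
For $f,g\in F$ and $y\in X_F$ let $A_{fy}:=f(y)$. Let $B_{yg}:=\mu_y(g)$ if
$g\ne\delta_x$, and $B_{y\delta_x}:=\mu_y(\delta_x)+\mu_y(\Psi\setminus F)$. Then
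$AB=\widehat K_F^{\delta_x}$ and $BA=m^F$, so these matrices have the same Perron root.
By Theorem~\ref{th:main}, $R(x)=1/\lambda_w(\delta_x;\widehat K)$.

Suppose that $R(x)>1$ and let $\widehat v$ be the survival probability of the BRW on
$(\Psi,\widehat K)$ with $\lambda=1$. Put $u(y):=\E_y[\widehat v]$, so that
$\widehat K\widehat v(f)=\sum_yf(y)u(y)$ and $u(x)\ge\widehat v(\delta_x)>0$. From
\eqref{eq:H} and $s/(1+s)\le1-e^{-s}$ we get
\[
\widehat v(f)\le1-\exp\Big(-\sum_yf(y)u(y)\Big)\le1-\prod_y(1-u(y))^{f(y)}.
\]
Averaging over $f$ gives $u\le H(u)$, whence $v(x)\ge u(x)>0$.

Conversely, suppose that $v(x)>0$ and put $\widehat u(f):=1-\prod_y(1-v(y))^{f(y)}$.
Since $\E_y[\widehat u]=v(y)$, we have
$\widehat u(f)\le\sum_yf(y)v(y)=\widehat K\widehat u(f)$. Moreover
$\widehat u(\delta_x)=v(x)>0$. By Lemma~\ref{lem:linear},
$\lambda_w(\delta_x;\widehat K)\le1$, that is, $R(x)\ge1$.
\end{proof}

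The case $R(x)=1$ is decided by Theorem~\ref{th:energy}.

\subsection{The critical behavior}

For the BRW the estimates of Theorem~\ref{th:energy} can be replaced by identities. Let
$\cP_x$ be the set of the stochastic matrices $P$, indexed by some set $Y$ with
$x\in Y\subseteq X$, such that $p_{yz}=0$ whenever $k_{yz}=0$. For $P\in\cP_x$ let
$Q_P:=(p_{yz}^2/k_{yz})_{y,z\in Y}$, with $0/0:=0$. For a finitely supported
$h:X\to[0,1)$ let $K_h:=(h(y)^2k_{yz})_{y,z\in X}$, and put
\[
D_x(h|\lambda):=\sum_{n\ge0}\lambda^nK_h^n(\one-h)^2(x).
\]

\begin{teo}\label{th:prob}
For every weighted graph, every $x\in X$ and every $\lambda>0$,
\[
v^\lambda(x)=\max_{P\in\cP_x}\Big(\sum_{n\ge0}\lambda^{-n}T^n_x(Q_P)\Big)^{-1}
=\inf_hD_x(h|\lambda),
\]
where the maximum is $0$ if $\cP_x$ is empty.
\end{teo}

\begin{proof}
Write $v:=v^\lambda$ and take $P\in\cP_x$. On $Y$ the functions $v_n$ are positive, and
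by the Cauchy--Schwarz inequality
$1=(\sum_zp_{yz})^2\le Q_P(1/v_n)(y)\,Kv_n(y)$. Hence
\[
\frac1{v_{n+1}}=\one+\frac1{\lambda Kv_n}\le\one+\lambda^{-1}Q_P\Big(\frac1{v_n}\Big)
\quad\text{on }Y.
\]
By induction $1/v_n\le\sum_{j\le n}\lambda^{-j}Q_P^j\one$, so
$1/v(x)\le\sum_j\lambda^{-j}T^j_x(Q_P)$. If $v(x)=0$ this proves the first identity.
Otherwise take $Y:=\{v>0\}$ and $p_{yz}:=k_{yz}v(z)/Kv(y)$. Then $Q_P(1/v)=1/Kv$, so
$1/v=\one+\lambda^{-1}Q_P(1/v)$, and iterating we get the reverse inequality.

For the second identity, note that $t/(1+t)\le h^2t+(1-h)^2$ for all $t\ge0$ and all
real $h$. Thus $v\le(\one-h)^2+\lambda K_hv$ and
$v(x)\le D_x(h|\lambda)+\lambda^NK_h^N\one(x)$ for every $N$. If
$D_x(h|\lambda)<\infty$ the last term tends to $0$, because $\inf(1-h)>0$. Hence
$v(x)\le D_x(h|\lambda)$. Conversely, let $u_j\to v$ be given by Lemma~\ref{lem:approx}
with $W=H^\lambda$, and put $h:=\one-u_j$. The inequality $H^\lambda(u_j)\le u_j$ means
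that $h\,\lambda Ku_j\le u_j$. Therefore
\[
(\one-h)^2+\lambda K_hu_j\le u_j^2+(\one-u_j)u_j=u_j,
\]
and by iteration $D_x(h|\lambda)\le u_j(x)$.
\end{proof}

These identities are the Thomson and Dirichlet principles for the tree of the paths from
$x$, with a unit resistor attached to the root, when the edge leading to a path of
length $n$ and weight $w$ has conductance $\lambda^nw$.

\begin{cor}\label{cor:crit}
Let $(X,K)$ be a weighted graph and $x\in X$.
\begin{enumerate}[(a)]
\item $\lambda_w(x)=\inf_{P\in\cP_x}M_w(x;Q_P)$.
\item Let $0<\lambda_w(x)<\infty$. The $\lambda_w(x)$-BRW survives globally with
positive probability if and only if $\sum_n\lambda_w(x)^{-n}T^n_x(Q_P)<\infty$ for some
$P\in\cP_x$. It dies out almost surely if and only if $\inf_hD_x(h|\lambda_w(x))=0$.
\item For every $\lambda>0$ we have $\sum_n1/(\lambda^nT^n_x)\le1/v^\lambda(x)$. In
particular $\lambda_w(x)\ge1/M_w^-(x)$.
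\end{enumerate}
\end{cor}

\begin{proof}
(a) If $\lambda>\lambda_w(x)$, the series in Theorem~\ref{th:prob} converges for some
$P$, so $M_w(x;Q_P)\le\lambda$. If $\lambda>M_w(x;Q_P)$, a tail of that series
converges. Then $\sum_n\lambda^{-n}T^n_y(Q_P)<\infty$ for some $y\in Y$ with $x\to y$,
so $v^\lambda(y)>0$ and $v^\lambda(x)>0$.

(b) This is Theorem~\ref{th:prob} with $\lambda=\lambda_w(x)$.

(c) The Cauchy--Schwarz inequality, applied to the sum over the paths of length $n$,
gives $1=T^n_x(P)^2\le T^n_x(Q_P)\,T^n_x$ for every $P\in\cP_x$. Now use
Theorem~\ref{th:prob}.
\end{proof}

\subsection{Random weighted graphs}

We refer to \cite{AL} for random rooted networks. A random rooted weighted graph
$(X,K,o)$ is \emph{unimodular} if
$\E\sum_y\varphi(o,y)=\E\sum_y\varphi(y,o)$ for every nonnegative Borel function
$\varphi$ of the isomorphism class of the doubly rooted weighted graph. Examples are the
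clusters of invariant percolations on Cayley graphs and the local limits of finite
graphs.

\begin{teo}\label{th:unimod}
Let $(X,K,o)$ be unimodular, and suppose that almost surely $K$ is nonzero, symmetric,
irreducible and locally finite. Then almost surely
\[
1/\lambda_w=\lim_n(T^n_o)^{1/n}
\]
and the $\lambda_w$-BRW dies out. Moreover $\E[\lambda_w^nT^n_o]\le1$ for all $n$. If
$\lambda_w$ is almost surely constant, then $1/\lambda_w=\lim_n(\E T^n_o)^{1/n}$.
\end{teo}

\begin{proof}
The value $\lambda_w$ does not depend on the root. It is finite, by
Lemma~\ref{lem:linear} applied to the indicator of the endpoints of an edge. On
$\{\lambda_w=0\}$ the almost sure statements follow from Corollary~\ref{cor:crit}(c).
Conditioning on $\{\lambda_w>0\}$ and multiplying $K$ by $\lambda_w$ preserve
unimodularity. Thus, except for the last statement, we may assume that $\lambda_w=1$.

Fix $\lambda<1$. The functions $v_n$ are positive, decrease to $0$ and satisfy
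\[
\lambda Kv_n=v_{n+1}(\one+\lambda Kv_n)\le v_n(\one+\lambda Kv_n).
\]
Let $f,g$ be nonnegative Borel functions of the rooted graph. We write $f(y)$ for the
value of $f$ when the root is $y$; inside expectations functions are evaluated at $o$.
We have
\[
2g(o)f(y)\le g(o)^2\,\frac{v_n(y)}{v_n(o)}+f(y)^2\,\frac{v_n(o)}{v_n(y)}.
\]
Multiply by $\lambda k_{oy}$, sum over $y$, take expectations and exchange $o$ and $y$
in the last term, by unimodularity and symmetry. This gives
\[
2\lambda\,\E[g\,Kf]\le\E\Big[(f^2+g^2)\frac{\lambda Kv_n}{v_n}\Big]
\le\E\big[(f^2+g^2)(1+\lambda Kv_n)\big].
\]
If $f$ and $g$ are bounded and vanish where $K\one$ exceeds some constant, we can let
$n\to\infty$ by dominated convergence, and then let $\lambda\uparrow1$. By monotone
convergence we obtain, for all $f,g\ge0$,
\begin{equation}\label{eq:schur}
2\,\E[g\,Kf]\le\E[f^2]+\E[g^2].
\end{equation}

Taking $g=\min(Kf,L)$ and letting $L\to\infty$, we get $\E[(Kf)^2]\le\E[f^2]$. Hence
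$\E[(T^n_o)^2]\le1$ and $\E T^n_o\le1$ for all $n$. By the Borel--Cantelli lemma
$M_w\le1$, while $M_w^-\ge1$ by Corollary~\ref{cor:crit}(c).

The critical survival probability $v=v^1$ satisfies $Kv=v/(1-v)$. With $f=g=v$,
inequality \eqref{eq:schur} becomes $\E[v^2/(1-v)]\le\E[v^2]$, which forces $v(o)=0$
almost surely.

Finally, if $\lambda_w$ is constant, then $\lambda_w^n\E T^n_o\le1$ and
$\lambda^n\E T^n_o\ge\E v^\lambda(o)>0$ for every $\lambda>\lambda_w$. This proves the
last statement.
\end{proof}

For graphs of bounded degree, the existence of $\lim_n(T^n_o)^{1/n}$ and its relation
with $\E T^n_o$ are due to Ab\'ert, Fraczyk and Hayes \cite{AFH}, with a different
proof. What is new here is the identification of this limit with $1/\lambda_w$, together
with critical extinction. A survival criterion through an $L^2$ norm was known for
Poisson branching processes with a symmetric integral kernel \cite{BJR}.

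\begin{cor}\label{cor:GW}
Let $K$ be the adjacency matrix of a Galton--Watson tree $\mathcal T$ with root $o$,
whose offspring law has bounded support and mean larger than $1$. Almost surely on the
event that $\mathcal T$ is infinite,
\[
1/\lambda_w=\lim_n(T^n_o)^{1/n}=\lim_n(\E T^n_o)^{1/n}
\]
and the $\lambda_w$-BRW dies out.
\end{cor}

\begin{proof}
Let $d$ be the maximum of the support. If $\mathcal T$ is infinite, it almost surely
contains arbitrarily deep complete $d$-ary trees, so
$\lambda_w\le\lambda_s=1/(2\sqrt d)$ (see \cite{PS}). Fix $\lambda<1/(2\sqrt d)$. The
property that the $\lambda$-BRW dies out passes to subtrees, and by \eqref{eq:tree} it
holds when $\mathcal T$ is finite. By the zero--one law for inherited properties
\cite[Proposition 5.6]{LP}, it has probability $0$ or $1$ given that $\mathcal T$ is
infinite. Thus on this event $\lambda_w$ is almost surely a constant
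$\lambda_*\in[1/(d+1),1/(2\sqrt d)]$.

Join $o$ by an edge to the root of an independent copy $\mathcal T'$ of $\mathcal T$.
The law of the resulting tree $\mathcal A$, biased by $1/\deg(o)$, is unimodular
\cite[Example 1.1]{AL}. Let $\lambda<\lambda_*$. By \eqref{eq:tree}, the $\lambda$-BRW
on $\mathcal A$ places only finitely many particles at the two roots. An infinite line
of descent would therefore eventually stay in $\mathcal T$ or in $\mathcal T'$, and this
has probability $0$. Hence $\lambda_w(\mathcal A)\ge\lambda_*$ almost surely.

By Theorem~\ref{th:unimod}, the $\lambda_*$-BRW dies out on $\mathcal A$, hence on
$\mathcal T$. Removing the bias, the same theorem gives
$\E T^n_o\le(d+1)\lambda_*^{-n}$ for $\mathcal A$, hence for $\mathcal T$. This estimate
and the Borel--Cantelli lemma bound both limits from above. The lower bounds follow from
$\lambda^nT^n_o\ge v^\lambda(o)$ with $\lambda>\lambda_*$.
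\end{proof}

If the support is unbounded, an infinite Galton--Watson tree contains arbitrarily large
stars and $\lambda_w=\lambda_s=0$.

\section{Examples}\label{sec:examples}

The first example is in the spirit of the counterexamples of \cite{BCZ,MT}, but it rules
out whole classes of formulas. We construct three irreducible weighted graphs $K$, $K'$,
$K''$ on the same set, with bounded row sums, such that $K$ and $K'$ have the same
$k^m_{oy}$ for all $m,y$, while $K$ and $K''$ have the same $T^m_y$ for all $m,y$.
Nevertheless $\lambda_w(K)\ge4$, $\lambda_w(K')=1$ and $\lambda_w(K'')\le2$.

\begin{exm}\label{exm:1}
Let $X:=\{o\}\cup\{(n,i):n\ge1,\ i=1,2\}$. Take a sequence $\ell(n)$ with increments
$\pm1$ such that $\limsup_n\ell(n)/n=1$ and $\liminf_n\ell(n)/n=-1$. Put
\[
s_1(n):=\frac{4^{\ell(n)}}{1+4^{\ell(n)}},\qquad s_2(n):=1-s_1(n),\qquad
\eps_n:=20^{-n}.
\]
For $i=1,2$ we have $s_i(n+1)\le4s_i(n)$ and $\liminf_ns_i(n)^{1/n}=1/4$. In both $K$
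and $K'$ the edge from $o$ to $(1,i)$ has weight $s_i(1)$ and the edge from $(n,i)$ to
$o$ has weight $\eps_n$. The other nonzero weights are
\[
k_{(n,i)\,(n+1,i)}:=(1-\eps_n)\frac{s_i(n+1)}{s_i(n)},\qquad
k'_{(n,i)\,(n+1,j)}:=(1-\eps_n)\,s_j(n+1).
\]
Consider the Markov chain on $\N$ which jumps from $0$ to $1$, and from $n\ge1$ to $0$
or $n+1$ with probabilities $\eps_n$ and $1-\eps_n$. Let $\nu_m$ be its law at time $m$,
starting from $0$. By induction on $m$, for both matrices the entry $(o,o)$ of the
$m$-th power is $\nu_m(0)$ and the entry $(o,(n,i))$ is $s_i(n)\nu_m(n)$. In particular
$T^m_o=1$ for all $m$. Since $K'$ is stochastic, $\lambda_w(K')=1$.

Let $K''$ agree with $K$ outside row $o$, and put $k''_{oo}:=1/2$ and
$k''_{o\,(1,i)}:=s_i(1)/2$. Then
$K''K^m\one(o)=\frac12T^m_o+\frac12T^{m+1}_o=T^{m+1}_o$, so $(K'')^m\one=K^m\one$ for
all $m$ by induction. The loop at $o$ gives $\lambda_w(K'')\le2$.

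Now let $\lambda<4$ and $F:=\{o\}\cup\{(n,i):n<N_i\}$. The generating function of the
first returns to $o$ for $K_F^o$ is at most
\[
\sum_{n\ge1}\lambda^{n+1}\eps_n+\lambda^{N_1}s_1(N_1)+\lambda^{N_2}s_2(N_2).
\]
The first sum equals $\lambda^2/(20-\lambda)<1$. We can choose $N_1$ and $N_2$
arbitrarily large so that the whole expression is less than $1$, and then
$\lambda\rho(K_F^o)\le1$ by \eqref{eq:return}. By Theorem~\ref{th:main},
$\lambda_w(K)\ge4$.

If instead $N_1=N_2$, the same induction as above gives $T^m_o(K_F^o)=1$ for all $m$,
so $\rho(K_F^o)=1$. Hence the lower limit in \eqref{eq:Mstar} cannot be taken along
balls.
\end{exm}

The last two examples concern the edge-breeding BRW on trees of bounded degree. They
show that neither conclusion of Theorem~\ref{th:unimod} follows from symmetry alone.

\begin{exm}\label{exm:2}
Fix $d\ge5$ and let $r_j:=2^{4^j}$ for $j\ge0$. The root $o$ has two children, which
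start the branches $0$ and $1$. A vertex of branch $i$ at distance $n\ge1$ from $o$ has
one child if $r_j\le n<r_j^2$ for some $j\equiv i\pmod 2$, and $d$ children otherwise.

Let $j\ge1$ and $r_j\le n<r_{j+1}$. In the branch $i\not\equiv j$, at most
$r_{j-1}^2\le\sqrt n$ levels before level $n$ consist of vertices with one child. Hence
$T^n_o\ge d^{\,n-1-\sqrt n}$ and $M_w^-\ge d$.

On the other hand, the branch $i\equiv l$ has at most $d^{r_l}$ vertices at distance
$r_l^2$. Let $F_j$ consist of $o$ and, for $l=j,j+1$, of the vertices of the branch
$i\equiv l$ at distance less than $r_l^2$. The sets $F_j$ increase to $X$. If
$t:=2\sqrt d\,\lambda<1$, then by \eqref{eq:tree}
\[
\Phi(o,F_j^c|\lambda)\le\sum_{l=j}^{j+1}\frac{d^{r_l}\,t^{r_l^2}}{1-t}\longrightarrow0
\qquad\text{as }j\to\infty.
\]
By Remark~\ref{rem:exit}, $\lambda_w\ge1/(2\sqrt d)>1/d\ge1/M_w^-$.
\end{exm}

\begin{exm}\label{exm:3}
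Consider the tree in which the vertices at distance $n$ from the root $o$ have degree
$d_n=5$ if $n$ is a positive square, and $d_n=4$ otherwise. We claim that
$\lambda_w=1/4$ and that the critical BRW survives with positive probability.

Let $P$ be the transition matrix of the simple random walk $(S_n)$ started at $o$. Then
$4^nT^n_o(Q_P)=\E[(4/5)^{L_n}]$, where $L_n$ counts the times $j<n$ at which $S_j$ has
degree $5$. At each step the distance from $o$ increases with probability at least
$3/4$. By Hoeffding's inequality, it exceeds $n/4$ at time $n$ with probability at least
$1-e^{-n/32}$, and in that case $L_n\ge\sqrt n/2-1$. Hence
$\sum_n4^nT^n_o(Q_P)<\infty$, and $v^{1/4}(o)>0$ by Theorem~\ref{th:prob}.

Now let $\lambda<1/4$, and let $\phi_n$ be the generating function, evaluated at
$\lambda$, of the paths from a vertex of level $n$ stopped when they first reach level
$n+1$. Then $\phi_0=4\lambda$ and $\phi_n=\lambda(d_n-1)/(1-\lambda\phi_{n-1})$. Define
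$t_0:=2$ and $t_{j+1}:=3/(4-t_j)$, so that $t_j\downarrow1$. By induction
$\phi_n\le4\lambda\,t_{j(n)}$, where $j(n):=n-\lfloor\sqrt n\rfloor^2$. The averages of
$\log t_{j(n)}$ tend to $0$. So, if $F_N$ is the set of the vertices at distance less
than $N$ from $o$, then $\Phi(o,F_N^c|\lambda)=\prod_{n<N}\phi_n\to0$. By
Remark~\ref{rem:exit}, $\lambda_w\ge1/4$, which proves the claim.
\end{exm}

\end{document}
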